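# Universal Asplund operators of uncountable Szlenk index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brooker constructed a universal operator of Szlenk index greater than $\omega^\alpha$ for each countable $\alpha$. He asked whether one exists among Asplund operators when $\alpha$ is uncountable. We extend his theorem, in ZFC, to every strong limit cardinal and to an interval of ordinals above it. We also show in ZFC that the answer is negative for a proper class of ordinals, including $\omega_1+1$. At $\omega_1$ the answer is positive under PFA and negative under CH. In addition, we find the optimal constant in the underlying theorem for a countable tree.

## 1. Introduction

Scalars are real or complex. Topological terms in dual spaces refer to the weak* topology unless stated otherwise.

For compact $K\subset X^*$, let $s_\varepsilon K$ consist of the points all of whose relative neighbourhoods have norm diameter greater than $\varepsilon$. Define $s_\varepsilon^\zeta K$ by iteration, taking intersections at limits. The set $K$ is *fragmented* if for each $\varepsilon>0$ some iterate is empty. In that case
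$$Sz(K)=\sup_{\varepsilon>0}\min\{\zeta:s_\varepsilon^\zeta K=\emptyset\}.$$
An operator $T:X\to Y$ is Asplund exactly when $T^*B_{Y^*}$ is fragmented [B1], and $Sz(T)$ is the index of this set. Put
$$\mathscr C_\alpha=\{T: T\text{ is Asplund and }Sz(T)>\omega^\alpha\}.$$
A member $S$ of a class is *universal* if it factors as $S=VTU$ through every member $T$.

A *tree* is a partial order without infinite chains in which the predecessors of each node form a chain. No root is required. Ranks are defined by $\rho(t)=\sup_{u\succ t}(\rho(u)+1)$ and $\rho(\mathcal T)=\sup_t(\rho(t)+1)$. Write $[P]$ for $1$ if $P$ holds and $0$ otherwise.

We say that $K$ *carries* $\mathcal T$ *with constant* $C$ if there are $f_t\in K$ and $x_t\in CB_X$ with
$$f_t(x_s)=[s\preceq t]\qquad(s,t\in\mathcal T).$$
If $T^*B_{Y^*}$ carries $\mathcal T$, then the operator
$$\Sigma_{\mathcal T}:\ell_1(\mathcal T)\to\ell_\infty(\mathcal T),\qquad (\Sigma_{\mathcal T}a)(t)=\sum_{s\preceq t}a(s),$$
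factors through $T$. Indeed, write $f_t=T^*y_t^*$ with $\|y_t^*\|\le1$, and take $Ue_s=x_s$ and $Vy=(y_t^*(y))_t$.

Let $\mathbb T_\gamma$ be the tree of nonempty strictly decreasing sequences of ordinals below $\gamma$, ordered by extension. It has rank $\gamma$. Put $\Sigma_\alpha=\Sigma_{\mathbb T_{\omega^\alpha}}$.

### Previous results

Building on work of Lancien, Brooker [B2] proved the following.

* If $K$ is absolutely convex, $\gamma$ is countable and $s_\varepsilon^\gamma K\ne\emptyset$, then $K$ carries every countable tree of rank at most $\gamma$, with any constant $C>8/\varepsilon$. This is the one-tree case of his Theorem 9.
* The class of *all* operators not satisfying $Sz(T)\le\omega^\alpha$ has a universal element if and only if $\alpha<\omega_1$ (Theorem 6). His universal operators are weakly compact, so they are also universal for $\mathscr C_\alpha$.

The negative half of Theorem 6 uses non-Asplund operators. Question 2 of [B2] asks whether $\mathscr C_\alpha$ has a universal element for $\alpha\ge\omega_1$, and is left open there even for $\omega_1$. Brooker observed that certain natural candidates consistently fail.

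Beanland and Causey [BC] treat universality for other ideals. Kania and Laustsen [KL] showed that operators of uncountable Szlenk index on the particular space $C_0[0,\omega_1)$ factor the identity of $(\bigoplus_{\xi<\omega_1}C[0,\xi])_{c_0}$. I know of no earlier answer to Brooker's question for any uncountable $\alpha$.

### New results

**Theorem 1.** Let $K\subset X^*$ be compact, $s_\varepsilon^\gamma K\ne\emptyset$ and $C>4/\varepsilon$.

(a) $K$ carries every countable tree of rank at most $\gamma$ with constant $C$. The number $4$ cannot be lowered, even for absolutely convex $K$ and $\gamma=1$.

(b) Suppose that $K$ is absolutely convex and fragmented, and that $\gamma=\lambda\cdot\eta$, where $\lambda$ is an uncountable strong limit cardinal and $0<\eta<\lambda$. Then $K$ carries $\mathbb T_\gamma$ with constant $C$.

**Theorem 2 (ZFC).**

(a) If $\lambda$ is an uncountable strong limit cardinal and $\lambda\le\alpha<\lambda\cdot2$, then $\Sigma_\alpha$ is universal for $\mathscr C_\alpha$.

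(b) Let $\nu$ be an infinite cardinal and $\alpha=\alpha_0+\beta$, where $0<\beta<\nu^+\le\alpha_0$. Then $\mathscr C_\alpha$ has no universal element if either

* (i) $|\alpha_0|\le\nu^{\aleph_0}$, or
* (ii) $\alpha_0=\nu^+$ and $2^{<\nu}=\nu$.

For example, a universal element exists for $\alpha=\beth_\omega$, and none exists for any uncountable successor ordinal $\alpha<\mathfrak c^+$. Theorem 2 and Brooker's countable case give an exact dichotomy.

**Corollary 3 (GCH).** Let $\kappa$ be an infinite cardinal and $\kappa<\alpha<\kappa\cdot2$. Then $\mathscr C_\alpha$ has a universal element if and only if $\kappa$ is not a successor cardinal.

**Theorem 4.**

(a) Under the Proper Forcing Axiom (PFA), $\Sigma_{\omega_1}$ is universal for $\mathscr C_{\omega_1}$.

(b) Under CH, or just $\mathfrak b=\omega_1$, the class $\mathscr C_{\omega_1}$ has no universal element.

Thus the case $\alpha=\omega_1$ is independent of ZFC, relative to the consistency of a supercompact cardinal. These results do not decide every ordinal. For instance, $\alpha=\beth_\omega\cdot2$ is not covered.

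## 2. Preliminaries

We use four standard facts.

**(F1)** If $V$ is open, then $V\cap s^\zeta_\varepsilon K\subset s^\zeta_\varepsilon(\overline V\cap K)$.

**(F2)** Let $\nu$ be infinite. If $K$ is fragmented and $E\subset X$ is a subspace of density at most $\nu$, then $Sz(K|_E)<\nu^+$. An Asplund operator whose range has density at most $\nu$ also has index below $\nu^+$. In both cases the relevant set is a fragmented compact of weight at most $\nu$.

**(F3)** The operators with $Sz(T)\le\omega^\alpha$ form an operator ideal [B1]. If $\|Sx\|\le c\|Tx\|$ for all $x$, then $Sz(S)\le Sz(T)$, by Hahn–Banach. The index of a space does not increase on passing to subspaces or quotients.

**(F4)** For a scattered compact space $H$, $Sz(C(H))$ is the least $\omega^\alpha$ such that the Cantor–Bendixson derivative $H^{(\omega^\alpha)}$ is empty (Causey [C]).

Adjoin a root $\emptyset$ to a tree $\mathcal T$, and let $t^-$ be the immediate predecessor of $t$. Identify each $t\in\widehat{\mathcal T}=\mathcal T\cup\{\emptyset\}$ with $([s\preceq t])_s\in\{0,1\}^{\mathcal T}$. This makes $\widehat{\mathcal T}$ a scattered compact space, in which every sequence of distinct immediate successors of $t$ converges to $t$.

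**Lemma 5.** Let $\alpha\ge\omega$ and $\gamma=\omega^\alpha$. Then $(\widehat{\mathbb T}_\gamma)^{(\gamma)}\ne\emptyset$, and $\Sigma_\alpha$ is a weakly compact member of $\mathscr C_\alpha$.

*Proof.* By induction, every node of rank at least $\omega\cdot\zeta$ lies in the $\zeta$-th derivative. The root has rank $\gamma=\omega\cdot\gamma$, which proves the first claim. The image of the dual ball under $\Sigma_\alpha^*$ contains $\widehat{\mathbb T}_\gamma$, with distinct points at distance $1$. Hence its $\gamma$-th $s_{1/2}$-derivative is nonempty. Finally, $\Sigma_{\mathcal T}$ is weakly compact, hence Asplund, whenever $\mathcal T$ has no infinite chain [B2, §2.3]. ∎

**Lemma 6.** Let $x_t\in CB_X$ for $t\in\mathcal T$.

(a) Suppose $d_t\in X^*$ and $\sum_t|d_t(x_s)-[s=t]|\le\tau<1$ for every $s$. Then there are $x_s'$ in the closed span of the $x_t$ with $\|x_s'\|\le C/(1-\tau)$ and $d_t(x_s')=[s=t]$.

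(b) Suppose $K$ is compact and absolutely convex, $f_t\in K$, and $\sum_s|f_t(x_s)-[s\preceq t]|\le\tau<1/2$ for every $t$. Then $K$ carries $\mathcal T$ with constant $C/(1-2\tau)$.

*Proof.* (a) Define $A$ on $\ell_1(\mathcal T)$ by $Ae_s=(d_t(x_s))_t$. Then $\|A-I\|\le\tau$. Take $x_s'=\sum_u(A^{-1}e_s)(u)\,x_u$.

(b) Put $f_\emptyset=0$ and $d_t=f_t-f_{t^-}\in2K$. The operator $Ae_t=(d_t(x_s))_s$ on $\ell_1(\mathcal T)$ satisfies $\|A-I\|\le2\tau$. Let
$$c_t=A^{-1}\big(([s\preceq t]-f_t(x_s))_s\big),\qquad g_t=f_t+\sum_uc_t(u)d_u.$$
Then $g_t(x_s)=[s\preceq t]$. Since $\|c_t\|_1\le\tau/(1-2\tau)$, we have $g_t\in(1-2\tau)^{-1}K$. Rescale. ∎

Write $N_\perp$ for the common kernel of a set $N\subset X^*$.

**Lemma 7.** Let $L\subset X^*$ be compact, $U$ open, $N\subset X^*$ and $0<\delta<\varepsilon/4$. Assume either that

* $N$ is finite and $\theta=1$, or
* $L$ is fragmented, $|N|\le\mu$ with $\mu$ infinite, and $\theta=(2^\mu)^+$.

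If $U\cap s_\varepsilon^\theta L\neq\emptyset$, there are $f\in U\cap L$ and $x\in N_\perp$ with $f(x)=1$ and $\|x\|<1/\delta$.

*Proof.* By (F1) there is a compact $H\subset U\cap L$ with $s_\varepsilon^\theta H\ne\emptyset$. Suppose that $\|f|_{N_\perp}\|\le\delta$ for all $f\in H$. Let $r=\sup_{f\in H}\|f\|$, and choose $\tau>0$ such that $c=2\delta(2+\tau)+2r\tau<\varepsilon$.

Choose $A\subset B_X$ whose image in $X/N_\perp$ is a $\tau/2$-net for the image of $B_X$. In the first case $A$ can be finite. In the second we can take $|A|\le|X/N_\perp|\le2^\mu$. Let $E$ be the closed span of $A$.

Each $x\in B_X$ has the form $a+y+z$ with $a\in A$, $y\in N_\perp$ and $\|z\|\le\tau$. Then $\|y\|\le2+\tau$, so
$$\|f-g\|\le\|(f-g)|_E\|+c\qquad(f,g\in H).$$
Induction on $\zeta$ now gives $(s_\varepsilon^\zeta H)|_E\subset s_{\varepsilon-c}^\zeta(H|_E)$. For $\zeta=\theta$ the right side is empty, by finite dimensionality or by (F2). This is a contradiction. ∎

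## 3. Proof of Theorem 1(a)

Choose $\delta<\varepsilon/4$ and $0<\tau<1$ with $1/(\delta(1-\tau))\le C$. Enumerate the tree as $t_1,t_2,\dots$ with predecessors listed first. Fix $f_\emptyset\in s_\varepsilon^\gamma K$.

For $t=t_n$, Lemma 7 applied to $L=s_\varepsilon^{\rho(t)}K$ gives recursively $f_t\in L$ and $x_t$ such that:

* $\|x_t\|<1/\delta$ and $f_t(x_t)=1$;
* $f_\emptyset$ and all earlier functionals vanish at $x_t$;
* $|(f_t-f_{t^-})(x_{t_j})|<\tau2^{-n}$ for $j<n$.

Apply Lemma 6(a) to $d_t=f_t-f_{t^-}$. As $f_\emptyset(x_s')=0$, summing along branches gives $f_t(x_s')=[s\preceq t]$.

For optimality, let $X=\ell_1$ and
$$K=\Big\{f\in\ell_\infty:|f(1)|+\sum_k|f(k+1)-f(k)|\le1\Big\}.$$
The functions $\pm1_{[n,\infty)}$ show that $0\in s_\varepsilon K$ for every $\varepsilon<2$. It suffices to show that if $K$ carries an infinite antichain with constant $C$, then $C\ge2$.

Suppose $f_n\in K$, $\|x_n\|\le C$ and $f_n(x_m)=[n=m]$. Passing to a subsequence, assume that $f_n\to f$ pointwise and that the numbers $l_n=\lim_kf_n(k)$ converge. Then $f(x_n)=0$ for all $n$. Also $\limsup_m\|f-f_m\|\le1$, because $f$ is a convergent sequence and each $f_m$ has variation at most $1$.

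Given $\tau>0$, choose in turn:

* $m$ with $\|f-f_m\|<1+\tau$ and $|l_n-l_m|<\tau$ for all $n>m$;
* $k_0$ with $|f(k)-f(k_0)|<\tau$ and $|f_m(k)-l_m|<\tau$ for $k\ge k_0$;
* $n>m$ with $|f_n(k)-f(k)|<\tau$ for $k\le k_0$.

Let $h=f_n-\frac12(f+f_m)$. For $k\le k_0$ we have $|h(k)|\le\frac12+2\tau$. For $k\ge k_0$,
$$|h(k)|\le\tfrac12|f_n(k)-f_n(k_0)|+\tfrac12|f_n(k)-l_n|+2\tau\le\tfrac12+2\tau.$$
Since $h(x_n)=1$, it follows that $C\ge2$. ∎

## 4. A free subtree theorem

Fix an uncountable strong limit cardinal $\lambda$ and $0<\eta<\lambda$. Call a set *small* if its cardinality is below $\lambda$. Fix an infinite cardinal $h<\lambda$ with $h\ge|\eta|$, and with $h\ge\operatorname{cf}\lambda$ if $\lambda$ is singular.

In the next two lemmas, $\mathcal T$ is a tree of rank at least $\lambda$, and each node $t$ is assigned a set $F_t$ with $|F_t|\le h$. Subsets of $\mathcal T$ are ranked as trees in their own right. The first proof uses ranks of functions in the manner of Galvin–Hajnal and Komjáth–Shelah [KS].

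**Lemma 8.** There is a set $F$ with $|F|\le h$ such that, for every small $D$, the tree
$$\mathcal T(F,D)=\{t\in\mathcal T:F_t\cap D\subset F\}$$
has rank at least $\lambda$.

*Proof.* We first claim that there are no small set $M$ and ordinal $\sigma<\lambda$ such that $\rho(\mathcal T(F,M))\le\sigma$ for all $F\in[M]^{\le h}$.

Suppose there are. For functions $\Phi,\Psi:[M]^{\le h}\to\sigma+1$, write $\Phi<\Psi$ if $\Phi(F)<\Psi(F)$ for all $F$ containing some fixed member of $[M]^{\le h}$. This order is well founded, since $[M]^{\le h}$ is closed under countable unions. Its underlying set is small, so its rank is below $\lambda$.

Let $\Phi_t(F)$ be the rank of $t$ in $\mathcal T(F,M)$, or $0$ if $t$ is not in that tree. If $t\prec u$, then $\Phi_u<\Phi_t$, as witnessed by $(F_t\cup F_u)\cap M$. Hence $\rho(\mathcal T)<\lambda$, a contradiction. This proves the claim.

Suppose $\lambda$ is regular and the lemma fails. Then each $F$ has a small $D_F$ with $\rho(\mathcal T(F,D_F))<\lambda$. Closing off in $h^+$ steps gives a small $M$ with $D_F\subset M$ for all $F\in[M]^{\le h}$. Since $\mathcal T(F,M)\subset\mathcal T(F,D_F)$, regularity gives a contradiction to the claim.

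Suppose $\lambda$ is singular, and let $\sigma\in[h,\lambda)$ be a cardinal. The same closing-off argument, now with $|M|\le2^\sigma$, gives a set $F^\sigma$ of size at most $h$ such that $\rho(\mathcal T(F^\sigma,D))>\sigma$ whenever $|D|\le\sigma$. Take the union of the $F^\sigma$ over a cofinal set of $\operatorname{cf}\lambda$ cardinals $\sigma$. ∎

Call a map $\phi:\mathcal S\to\mathcal T$ between trees *free* if it is strictly increasing and $\phi(s)\in F_{\phi(t)}$ implies $s\preceq t$.

**Lemma 9.** For every small tree $\mathcal S$ and small set $B$, there is a free map $\mathcal S\to\mathcal T\setminus B$.

*Proof.* Fix a cardinal $\mu<\lambda$ with $\mu\ge h,|\mathcal S|,|B|$, and put $\theta=\mu^{++}$. We prove by induction on $\zeta$ that a free map exists whenever
$$|\mathcal S|\le\mu,\qquad\rho(\mathcal S)\le\zeta,\qquad\rho(\mathcal T)\ge\theta\cdot\zeta,\qquad|B|<\theta.$$
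This suffices because $\theta\cdot\rho(\mathcal S)<\lambda$. The case $\zeta=0$ is vacuous.

Let $s$ be a minimal node of $\mathcal S$. Every ordinal below $\rho(\mathcal T)$ is the rank of a node. So at least $\theta$ nodes of $\mathcal T$ have rank at least $\theta\cdot\rho(s)$. Send $s$ to such a node $t\notin B$. By induction, map the nodes above $s$ freely to nodes above $t$, avoiding $B\cup F_t$. Thus each component $\mathcal S_s=\{u:u\succeq s\}$ has a free map avoiding any prescribed set of size less than $\theta$.

Recursively choose free maps $\phi_{j,s}:\mathcal S_s\to\mathcal T\setminus B$, for $j<\theta$ and minimal $s$, so that the sets $C_j=\bigcup_s\operatorname{ran}\phi_{j,s}$ are pairwise disjoint. Each set
$$G(j)=\Big\{j'\ne j:C_{j'}\cap\bigcup_{t\in C_j}F_t\ne\emptyset\Big\}$$
has size at most $\mu$, and $\mu^+<\theta$. Under these conditions Hajnal's free set theorem [H] gives $J\subset\theta$ of size $\theta$ with $G(j)\cap J=\emptyset$ for all $j\in J$. Choose distinct $j_s\in J$. Then $\bigcup_s\phi_{j_s,s}$ is free. ∎

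Now let $\mathbb T=\mathbb T_{\lambda\cdot\eta}$. Write each ordinal below $\lambda\cdot\eta$ as $\lambda\cdot\ell+\xi$, with *level* $\ell<\eta$ and *remainder* $\xi<\lambda$. Let $\ell(t)$ and $\xi(t)$ be the level and remainder of the last entry of $t$, and put $\ell(\emptyset)=\eta$. Let $w(t)$ be the largest remainder among the entries of $t$.

Well-order $\mathbb T$ first by $w$, then by length, and then arbitrarily. This order extends the tree order. At most $\mu_t=\max(|w(t)|,h)<\lambda$ nodes $u$ satisfy $w(u)\le w(t)$.

**Proposition 10.** Let $a(t)\subset\mathbb T$ be countable for each $t\in\mathbb T$. There is a strictly increasing $\phi:\mathbb T\to\mathbb T$ such that $\phi(s)\in a(\phi(t))$ implies $s\preceq t$.

*Proof.* Put $a(\emptyset)=\emptyset$. For $t\in\widehat{\mathbb T}$ and $\ell<\ell(t)$, let $\mathcal T_{t,\ell}$ consist of the proper extensions of $t$ whose new entries all have level $\ell$. This tree is isomorphic to $\mathbb T_\lambda$.

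By recursion on $\ell(t)$, choose $F_t\supset a(t)$ with $|F_t|\le h$ such that
$$\rho\big(\{u\in\mathcal T_{t,\ell}:F_u\cap D\subset F_t\}\big)\ge\lambda\quad\text{for all }\ell<\ell(t)\text{ and all small }D.\tag{1}$$
To do this, apply Lemma 8 to each $\mathcal T_{t,\ell}$ and take the union of $a(t)$ and the resulting sets, of which there are at most $h$.

For each node $b$ with $\ell(b)<\ell(b^-)$, define the *block*
$$\mathcal B_b=\{t\succeq b:\ell(t)=\ell(b)\}.$$
The blocks partition $\mathbb T$, and $w$ is constant on each. Order them by the positions of their first nodes in the well-order. Then a block together with all earlier blocks is small. Moreover, $b^-$ is either $\emptyset$ or lies in an earlier block.

Starting with $\phi(\emptyset)=\emptyset$, we define a level-preserving map that is free for the sets $F_t$, one block at a time. At $\mathcal B_b$, let $D$ be the range defined so far, $B=\bigcup_{u\in D}F_u$ and $p=\phi(b^-)$. By (1) and Lemma 9, we can map $\mathcal B_b$ freely into
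$$\{u\in\mathcal T_{p,\ell(b)}:F_u\cap D\subset F_p\}\setminus B.$$
The extended map is strictly increasing. If $s$ is new and $t$ is old, then $\phi(s)\notin F_{\phi(t)}$ by the choice of $B$. If $s$ is old, $t$ is new and $\phi(s)\in F_{\phi(t)}$, then $\phi(s)\in F_p$, so $s\preceq b^-\prec t$. Hence the extended map is free. ∎

## 5. Proofs of Theorems 1(b) and 2(a)

The following lemma is related to the description of the Szlenk index by weakly null trees [AJO].

**Lemma 11.** Let $K$ be fragmented. One can assign to each finite $D\subset X$ a countable $N(D)\subset K$ with the following property. Let $(x_i)_{i\in I}$ be a bounded family indexed by a well-order, with $x_i\in N(D)_\perp$ for every finite $D\subset\{x_j:j<i\}$. Then $(f(x_i))_i\in c_0(I)$ for every $f\in K$.

*Proof.* Put $W(D,n)=\{g\in K:|g(x)|\ge1/n\text{ for all }x\in D\}$. If this set is nonempty and $m\in\mathbb N$, compactness gives a largest $\zeta=\zeta(D,n,m)$ such that $W(D,n)\cap s_{1/m}^\zeta K\ne\emptyset$. This compact intersection misses $s_{1/m}^{\zeta+1}K$, so it has a finite $1/m$-net in norm. Let $N(D)$ be the union of these nets over all $n$ and $m$.

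Suppose $|f(x_{i_k})|\ge1/n$ for some $i_1<i_2<\cdots$. Take $m>n\sup_i\|x_i\|$ and $D_k=\{x_{i_1},\dots,x_{i_k}\}$. Since $f\in W(D_k,n)$, the ordinal $\zeta_k=\zeta(D_k,n,m)$ is defined. Every $g\in W(D_k,n)\cap s_{1/m}^{\zeta_k}K$ is within $1/m$ of $N(D_k)$, and so $|g(x_{i_{k+1}})|<1/n$. Therefore $\zeta_{k+1}<\zeta_k$ for every $k$, which is impossible. ∎

*Proof of Theorem 1(b).* Choose $\delta<\varepsilon/4$ and $0<\tau<1/2$ with $1/(\delta(1-2\tau))\le C$. In the notation of §4, set
$$\theta_t=(2^{\mu_t})^+,\qquad r(t)=\lambda\cdot\ell(t)+\theta_t\cdot\xi(t),\qquad r(\emptyset)=\lambda\cdot\eta.$$
Then $r(t)+\theta_t\le r(t^-)$. Indeed, if $\ell(t)=\ell(t^-)$, then $\theta_t=\theta_{t^-}$ and $\xi(t)<\xi(t^-)$. Otherwise $r(t)+\theta_t<\lambda\cdot(\ell(t)+1)\le r(t^-)$.

Fix $f_\emptyset\in s_\varepsilon^\gamma K$. Along the well-order of $\mathbb T$, choose $f_t\in s_\varepsilon^{r(t)}K$ and $x_t$ such that:

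* $\|x_t\|<1/\delta$ and $f_t(x_t)=1$;
* $x_t\in N(D)_\perp$ for every finite set $D$ of earlier vectors;
* $|f_t(x_s)-1|<\tau2^{-|s|}$ for $s\prec t$, where $|s|$ is the length of $s$.

The second condition involves at most $\mu_t$ functionals. The third defines an open set containing $f_{t^-}$, which belongs to $s_\varepsilon^{\theta_t}(s_\varepsilon^{r(t)}K)$. So Lemma 7 permits the choice.

By Lemma 11, each set $a(t)=\{s:f_t(x_s)\ne0\}$ is countable. Take $\phi$ from Proposition 10. Then $f_{\phi(t)}(x_{\phi(s)})=0$ unless $s\preceq t$. The nodes $\phi(s)$ with $s\preceq t$ have distinct lengths, so
$$\sum_s\big|f_{\phi(t)}(x_{\phi(s)})-[s\preceq t]\big|\le\tau.$$
Lemma 6(b) completes the proof. ∎

*Proof of Theorem 2(a).* Write $\alpha=\lambda+\beta$ with $\beta<\lambda$. Then $\omega^\alpha=\lambda\cdot\omega^\beta$ and $\omega^\beta<\lambda$. If $T\in\mathscr C_\alpha$, then $s_\varepsilon^{\omega^\alpha}(T^*B_{Y^*})\neq\emptyset$ for some $\varepsilon>0$. By Theorem 1(b), $\Sigma_\alpha$ factors through $T$. By Lemma 5, $\Sigma_\alpha\in\mathscr C_\alpha$. ∎

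## 6. Nonexistence

For $\alpha\ge\omega$, Lemma 5 shows that a universal element of $\mathscr C_\alpha$ must be weakly compact. We construct Asplund spaces of large index through which no weakly compact operator of large index factors.

**Lemma 12.** Let $\nu$ be infinite and $\nu^+\le\omega^\alpha$. Suppose $M\subset X$ is a subspace of density at most $\nu$ with $Sz(X/M)\le\omega^\alpha$. Then every weakly compact operator $S$ factoring through $X$ has $Sz(S)\le\omega^\alpha$.

*Proof.* Write $S=VU$. Let $Z_0=\overline{VM}$, and let $Z_1$ be the closure of the range of $S$. Choose a subspace $Z_2\subset Z_1$ of density at most $\nu$ such that $\operatorname{dist}(z,Z_2)=\operatorname{dist}(z,Z_1)$ for all $z\in Z_0$. The triangle inequality gives
$$\operatorname{dist}(z,Z_2)\le2\operatorname{dist}(z,Z_0)\qquad(z\in Z_1).$$
The space $Z_1$ is weakly compactly generated. By Amir–Lindenstrauss [AL], it has a contractive projection $P$ whose range contains $Z_2$ and has density at most $\nu$. By (F2), $Sz(PS)<\nu^+$. If $Q:X\to X/M$ is the quotient map, then
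$$\|(I-P)Sw\|\le4\operatorname{dist}(Sw,Z_0)\le4\|V\|\,\|QUw\|.$$
Now apply (F3) to $S=PS+(I-P)S$. ∎

The next lemma is due to Juhász, Shelah, Soukup and Szentmiklóssy [JSSS] in case (i) when $\nu=\aleph_0$, and in case (ii) when $\nu$ is regular. The proof of (ii) follows their amalgamation idea.

**Lemma 13.** Under either hypothesis of Theorem 2(b), put $\gamma=\omega^{\alpha_0}$. There is a scattered compact space $L$ of density at most $\nu$ with $L^{(\gamma)}\ne\emptyset$.

*Proof.* (i) Identify the ordinals below $\gamma$ with distinct sequences in $\nu^{\mathbb N}$. For $t\in\widehat{\mathbb T}_\gamma$, obtain $t|n$ by restricting each entry to its first $n$ terms. Let $\mathcal T_n$ be the tree of nonempty sequences of length at most $n$ with entries in $\nu^n$. The set $I=\bigsqcup_n\widehat{\mathcal T}_n$ has size $\nu$.

Let $L$ be the Stone space of the algebra of subsets of $I$ generated by the clopen subsets of each $\widehat{\mathcal T}_n$ and the sets
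$$A_t=\bigsqcup_n\{\sigma\in\mathcal T_n:t|n\preceq\sigma\}\qquad(t\in\mathbb T_\gamma).$$
The spaces $\widehat{\mathcal T}_n$ are clopen in $L$ and have dense union. Any remaining ultrafilter is determined by the set of $t$ for which it contains $A_t$. This set is a downward closed chain, because for incomparable $s,t$ the set $A_s\cap A_t$ meets only finitely many $\widehat{\mathcal T}_n$. Conversely, a limit of the points $t|n\in\widehat{\mathcal T}_n$ realizes the chain $\{s:s\preceq t\}$. Hence $L\setminus I$ is homeomorphic to $\widehat{\mathbb T}_\gamma$. So $L$ is scattered, and Lemma 5 gives $L^{(\gamma)}\ne\emptyset$.

(ii) Here $\gamma=\nu^+$. For each $\xi\in[\nu,\nu^+)$, fix a well-order $<_\xi$ of $\nu$ of type $\xi$. For $i<\nu$, let $p_\xi(i)$ be the ordered set $(i+1,<_\xi)$. The set $I$ of all $p_\xi(i)$ has size at most $2^{<\nu}=\nu$.

Let $L$ be the Stone space of the algebra on $I$ generated by the sets $p_\xi[J\cap J']$, where $J$ and $J'$ are initial segments of $(\nu,<)$ and $(\nu,<_\xi)$ respectively. Then $L$ has density at most $\nu$.

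The set $\{i:p_\xi(i)=p_{\xi'}(i)\}$ is an initial segment of $\nu$ on which $<_\xi$ and $<_{\xi'}$ agree. So the trace of every generator on $p_\xi[\nu]$ again has the form $p_\xi[J\cap J']$. The trace algebra is therefore generated by two well-ordered chains. Consequently the clopen part of $L$ given by $p_\xi[\nu]$ embeds in a product of two ordinal spaces, and maps onto a compact ordinal space containing $[0,\xi)$. It is scattered, and its $\zeta$-th derivative is nonempty when $\omega^\zeta<\xi$.

These clopen parts cover all but at most one point of $L$. Thus $L$ is scattered, and $L^{(\nu^+)}\neq\emptyset$ by compactness. ∎

*Proof of Theorem 2(b).* Take $L$ and $\gamma$ from Lemma 13. Passing to a clopen subset, assume that $L^{(\gamma)}$ is a single point. The set $I$ of isolated points of $L$ is dense and has size at most $\nu$. Put $L'=L\setminus I$.

For $\xi<\nu^+$ we construct scattered compact spaces $H_\xi,G_\xi$, with $|G_\xi|\le\nu$, and continuous surjections $\pi_\xi:H_\xi\to G_\xi$ such that:

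1. $H_\xi^{(\gamma\cdot\xi)}\ne\emptyset$;
2. each fibre of $\pi_\xi$ is a point or a copy of $L'$;
3. each clopen subset of $H_\xi$ splits only finitely many fibres.

Start with one-point spaces. At limits, take the one-point compactifications of the sums of the earlier spaces, with the induced map.

At successors, replace each isolated point of $L$ by a copy of $H_\xi$. That is, let $H_{\xi+1}=L'\cup(I\times H_\xi)$, with the natural map $q:H_{\xi+1}\to L$. Its topology is generated by the sets $q^{-1}(W)$ with $W$ clopen in $L$ and the sets $\{i\}\times W$ with $W$ clopen in $H_\xi$. Let $G_{\xi+1}$ be the one-point compactification of $I\times G_\xi$. Let $\pi_{\xi+1}$ act as $\pi_\xi$ on each copy and send $L'$ to the point at infinity.

Property 2 is clear. Property 3 holds for the generating clopen sets, hence for all clopen sets. For property 1, the image under $q$ of $H_{\xi+1}^{(\gamma\cdot\xi)}$ is compact and contains $I$, so it equals $L$. Continuous surjections of compact spaces do not increase Cantor–Bendixson height. Hence a further $\gamma$ derivatives leave a nonempty set.

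Now take $H,G,\pi$ at $\xi=\omega^\beta<\nu^+$. Since $\gamma\cdot\xi=\omega^\alpha$, (F4) shows that the identity of $C(H)$ belongs to $\mathscr C_\alpha$.

The subspace $M=\{g\circ\pi:g\in C(G)\}$ has density at most $\nu$. Since $C(H)^*=\ell_1(H)$, its annihilator consists of the measures giving every fibre total mass zero. By duality,
$$\|f+M\|=\sup_{y\in G}\operatorname{dist}\big(f|_{\pi^{-1}(y)},\text{ constants}\big).$$
By property 3 and the density of locally constant functions, these distances form a $c_0$-family. So $C(H)/M$ embeds in a quotient of a $c_0$-sum of copies of $C(L')$. That sum is a subspace of $C(A)$, where $A$ is the one-point compactification of a sum of copies of $L'$. As $A^{(\gamma+2)}=\emptyset$, (F3) and (F4) give
$$Sz(C(H)/M)\le\gamma\cdot\omega=\omega^{\alpha_0+1}\le\omega^\alpha.$$
A universal element of $\mathscr C_\alpha$ would be weakly compact and would factor through $C(H)$. This contradicts Lemma 12. ∎

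*Proof of Theorem 4(b).* Under CH (Kunen; see [N]) or $\mathfrak b=\omega_1$ (Todorcevic [T1, Chapter 2]), there is an uncountable scattered compact space $H$ all of whose finite powers are hereditarily separable. Its Cantor–Bendixson levels are countable, so $H^{(\omega_1)}\ne\emptyset$. Thus the identity of $C(H)$ belongs to $\mathscr C_{\omega_1}$.

The ball $B_{C(H)^*}$ is a continuous image of $H^{\mathbb N}\times(B_{\ell_1},\|\cdot\|)$ under $((h_n),a)\mapsto\sum a_n\delta_{h_n}$. It is therefore hereditarily separable.

Suppose $S$ is weakly compact and factors through $C(H)$. The image of the dual ball under $S^*$ is then weak* separable and weakly compact, hence norm separable. Every strictly decreasing well-ordered family of its closed subsets is countable, so $Sz(S)<\omega_1$. Hence $\mathscr C_{\omega_1}$ has no universal element. ∎

Brech and Koszmider [BK] consistently obtain such a space $H$ with $H^{(\omega_2)}\ne\emptyset$. In their model the same proof excludes universal elements for all $\omega_1\le\alpha\le\omega_2$.

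## 7. Proof of Theorem 4(a)

We try to assemble $\mathbb T_{\omega_1}$ from countable trees by forcing with finite conditions. If this forcing fails the countable chain condition, PFA produces a copy of the ordinal space $\omega_1$, and the same construction succeeds on that copy.

**Lemma 14.** Let $K$ be absolutely convex and fragmented, with $s_\varepsilon^{\omega_1}K\ne\emptyset$. Then $s_{\varepsilon/8}^{\omega_1}(K\cap D^\perp)\ne\emptyset$ for every countable $D\subset X$.

*Proof.* Choose an open $V$ meeting $s_\varepsilon^{\omega_1}K$ such that $G=\overline V\cap s_\varepsilon^{\omega_1}K$ has diameter at most $\varepsilon/4$. Put $H_\zeta=\overline V\cap s_\varepsilon^\zeta K$.

The restrictions $H_\zeta|_D$, for $\zeta<\omega_1$, are decreasing compact subsets of a compact metrizable space. They are therefore constant from some $\zeta_0<\omega_1$ on, and by compactness their final value is $G|_D$. Hence $H_{\zeta_0}\subset L+G$, where $L=2K\cap D^\perp$. By (F1), $s_\varepsilon^{\omega_1}(L+G)\ne\emptyset$.

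For any compact $A$ we have $s_\varepsilon(A+G)\subset s_{\varepsilon/4}A+G$. Indeed, a point $f$ of the left side is the limit of a net $a_i+g_i$ at distance greater than $\varepsilon/2$ from $f$. Along a subnet, $a_i\to a$ and $g_i\to g$. Then $f=a+g$ and $\|a_i-a\|>\varepsilon/4$.

Induction, with compactness at limits, gives $s_\varepsilon^{\omega_1}(L+G)\subset s_{\varepsilon/4}^{\omega_1}L+G$. Thus $s_{\varepsilon/4}^{\omega_1}L\ne\emptyset$. Rescale by $1/2$. ∎

Given finite sets $D_j\subset X$ for $j<\omega_1$ and a tuple $z=(z^1,\dots,z^n)$ of functionals, write
$$|z|_j=\max\{|z^k(x)|:k\le n,\ x\in D_j\}.$$
Call $(z_i,D_i)_{i<\omega_1}$ an *obstruction* if the $z_i$ are tuples of a fixed length and, for some $c>0$,
$$|z_i|_j\ge c\quad(i\le j),\qquad |z_i|_j=0\quad(i>j).$$

The next lemma draws on Todorcevic's use of forcing axioms to construct biorthogonal systems [T2], and on Szentmiklóssy's idea of extracting a free sequence from an antichain.

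**Lemma 15 ($\mathrm{MA}_{\aleph_1}$).** Let $K$ be compact and absolutely convex, $\mathcal L$ a family of compact subsets of $K$, and $\varepsilon>0$. Suppose that for every countable $D\subset X$ and every $\xi<\omega_1$, some $L\in\mathcal L$ satisfies $L\subset D^\perp$ and $s_\varepsilon^\xi L\ne\emptyset$. Then either $K$ carries $\mathbb T_{\omega_1}$, or there is an obstruction whose coordinates all lie in $\bigcup_{L\in\mathcal L}(L-L)$.

*Proof.* **Countable pieces.** For $\xi<\omega_1$, take pairwise disjoint countable rooted trees $\mathcal R_\xi$ whose root has rank $\xi+1$. Choose them so that the immediate successors of each nonmaximal node $t$ form an infinite sequence $(t^{(m)})_m$ of nondecreasing ranks. Such trees exist by induction on rank.

Using Theorem 1(a), recursively choose $L_\xi\in\mathcal L$ and, for $t\in\mathcal R_\xi$, elements $f_t\in L_\xi$ and $x_t\in(5/\varepsilon)B_X$ such that:

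* $f_t(x_s)=[s\preceq t]$ for $s,t\in\mathcal R_\xi$;
* $L_\xi$ annihilates all vectors chosen at earlier stages.

By induction on rank, replace $f_t$ at each nonmaximal node by a cluster point of $(f_{t^{(m)}})_m$. Both properties persist, since $[s\preceq t^{(m)}]\to[s\preceq t]$.

**The forcing.** A condition $p$ has a finite downward closed domain in $\mathbb T_{\omega_1}$. To a node $u$ with first entry $\xi$ and last entry $\zeta$ it assigns two distinct immediate successors $t_u,t_u'$ of a node $r_u\in\mathcal R_\xi$, with $\rho(t_u)\ge\zeta$. Here $r_u$ is the root if $u$ has length one, and $r_u=t_{u^-}$ otherwise. Put
$$d_u=f_{t_u}-f_{r_u},\qquad y_u=x_{t_u}-x_{t'_u},$$
so that $d_u(y_u)=1$. We require
$$\sum_{u\in\operatorname{dom}p,\ u\ne v}|d_u(y_v)|<\tfrac12\qquad(v\in\operatorname{dom}p).\tag{2}$$
Conditions are ordered by extension.

Any node $u\notin\operatorname{dom}p$ whose predecessors lie in $\operatorname{dom}p$ can be added. Indeed, $r=r_u$ has rank greater than the last entry $\zeta$ of $u$. For infinitely many $m$, we have $\rho(r^{(m)})\ge\zeta$ and $f_{r^{(m)}}-f_r$ is as small as we wish on the existing $y_v$. By boundedness, there are distinct $m,m'$ among these such that every existing $d_v$ is as small as we wish on $x_{r^{(m)}}-x_{r^{(m')}}$. Take $t_u=r^{(m)}$ and $t'_u=r^{(m')}$.

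If the forcing is ccc, Martin's axiom gives such an assignment on all of $\mathbb T_{\omega_1}$, with the sums in (2) at most $1/2$. Lemma 6(a) gives a bounded family $(y_v')$ biorthogonal to $(d_u)$. The telescoping sums $\sum_{v\preceq u}d_v$ lie in $2K$. Thus $2K$, and hence $K$, carries $\mathbb T_{\omega_1}$.

**An antichain gives an obstruction.** Otherwise let $(p_i)_{i<\omega_1}$ be an antichain, and let $e_i$ be the finite set of first entries of nodes in $\operatorname{dom}p_i$. After thinning, the $e_i$ form a $\Delta$-system with root $e$, and $e<e_i\setminus e<e_j\setminus e$ for $i<j$. Call a node *outer* if its first entry is not in $e$.

There are only countably many possibilities for the non-outer part of a condition. So we may assume that all $p_i$ have the same non-outer part and the same number $n$ of outer nodes. We may also assume that all sums in (2) are at most $\frac12-\tau$, for a fixed $\tau>0$.

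Let $z_i$ list the outer functionals $d_u$ of $p_i$, and let $D_i$ be the set of its outer vectors $y_u$. Each $d_u$ annihilates every $y_v$ with smaller first entry. Therefore $|z_i|_j=0$ for $i>j$. For the same reason, if $i<j$, then $p_i\cup p_j$ can violate (2) only at an outer node $v$ of $p_j$. It must do so, which gives $|z_i|_j\ge\tau/n$. Hence $(z_{2\cdot i},D_{2\cdot i+1})_{i<\omega_1}$ is an obstruction. ∎

The next proof adapts the method of Balogh, Dow, Fremlin and Nyikos [BDFN] for finding copies of $\omega_1$; see also [E]. We give the version we need in full.

**Lemma 16 (PFA).** Suppose there is an obstruction with coordinates in a compact set $K\subset X^*$. Then there are a subspace $E\subset X$, a number $\varepsilon'>0$ and a continuous map $u:\omega_1\to K|_E$ such that:

* $\|u_\alpha-u_{\alpha'}\|>\varepsilon'$ for $\alpha\ne\alpha'$;
* for each $x\in E$, $u_\alpha(x)=0$ for all sufficiently large $\alpha$.

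*Proof.* Let $E$ be the closed span of $\bigcup_jD_j$, and restrict all functionals to $E$. Put $Z_j=\overline{\{z_i:i\le j\}}$ and $Z=\bigcup_jZ_j$. The seminorms $|\cdot|_j$ generate the topology of $Z$. We have $|z|_j\ge c$ on $Z_j$ and $|z|_j=0$ on $Z\setminus Z_j$. In particular, the nonempty sets $Z\setminus Z_j$ are closed. Every countable subset of $Z$ has compact closure in $Z$.

For $A\subset Z$, let $\operatorname{cl}_\omega A$ be the union of the closures of its countable subsets. Among the sets with $A=\operatorname{cl}_\omega A$, take a maximal filter $\mathcal F$ containing every $Z\setminus Z_j$. Call $A$ *large* if $\operatorname{cl}_\omega A\in\mathcal F$.

Fix a well-order of $Z$ and a sufficiently large regular $\chi$. A *model* is a countable $M\prec H(\chi)$ containing these objects. Let $\delta_M=M\cap\omega_1$, and let $w_M$ be the first point of
$$\bigcap_{F\in\mathcal F\cap M}\overline{F\cap M}.$$
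This intersection is nonempty by compactness, and $w_M$ belongs to every $F\in\mathcal F\cap M$. For $A\subset Z$ with $A\in M$, two facts hold.

**(I)** *If $w_M\in A$, then $A$ is large.* Indeed, $A$ meets every member of $\mathcal F\cap M$. By elementarity it meets every member of $\mathcal F$, and maximality applies.

**(II)** *If $A$ is large, then $w_M\in\overline{A\cap M}$.* Indeed, elementarity gives $(\operatorname{cl}_\omega A)\cap M\subset\overline{A\cap M}$.

**The forcing.** A condition consists of a finite $\in$-chain of models and a finite set of *promises* $(\beta,\gamma,U)$, where $\beta<\gamma<\omega_1$ and $U\subset Z$ is open, possibly empty. For each of its promises and each of its models $M$, we require that $\beta<\delta_M\le\gamma$ imply $w_M\in U$. A stronger condition has more models and more promises.

**Properness.** Let $N$ be a countable elementary submodel of a much larger structure, containing all these objects and a condition $q$. Put $M=N\cap H(\chi)$. Adding $M$ to $q$ gives a condition $q^+$. Let $\mathcal D\in N$ be dense, and let $r\in\mathcal D$ extend $q^+$. We must find $r'\in\mathcal D\cap N$ compatible with $r$.

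List the models of $r$ from $M$ onwards as $M=M_1\in\dots\in M_k$. Choose $\beta^*<\delta_M$ above all ordinals below $\delta_M$ that occur in promises of $r$. Let $U^*$ be the intersection of the sets $U$ in those promises of $r$ with $\beta<\delta_M\le\gamma$, or $Z$ if there are none. It is a neighbourhood of $w_M$.

Consider the conditions in $\mathcal D$ whose models are exactly those of $r$ below $M$, followed by some $M_1'\in\dots\in M_k'$ with $\delta_{M_1'}>\beta^*$. Let $A_k\subset Z^k$ be the set of the corresponding tuples $(w_{M_1'},\dots,w_{M_k'})$. Define successively
$$A_{l-1}=\big\{a\in Z^{l-1}:\{z:(a,z)\in A_l\}\text{ is large}\big\}.$$
All these sets belong to $M$. The condition $r$ shows that $(w_{M_1},\dots,w_{M_k})\in A_k$. Applying (I) in $M_k,\dots,M_1$, we find that the empty tuple lies in $A_0$.

By (II), we can now choose $a_1,\dots,a_k\in U^*\cap M$ successively, with $(a_1,\dots,a_l)\in A_l$ for each $l$. By elementarity, some $r'\in\mathcal D\cap N$ witnesses $(a_1,\dots,a_k)\in A_k$.

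The union of $r$ and $r'$ is a condition. Their models form an $\in$-chain. The promises of $r'$ lie below $\delta_M$, so they concern no model of $r$ outside $r'$. If a promise $(\beta,\gamma,U)$ of $r$ concerns a new model $M_l'$, then $\gamma>\beta^*$. Hence $\beta<\delta_M\le\gamma$, and $w_{M_l'}=a_l\in U^*\subset U$. This proves properness.

**Dense sets.** For each $j<\omega_1$, it is dense to have a model with $\delta_M>j$. For each limit $\gamma<\omega_1$, each $j<\omega_1$ and each $m\in\mathbb N$, it is dense to have a promise $(\beta,\gamma,U)$ such that either

* $U=\emptyset$, or
* $\gamma=\delta_M$ for a model $M$ of the condition, and $U=\{z:|z-w_M|_j<1/m\}$.

To see this, take $\beta<\gamma$ above every existing $\delta_{M'}<\gamma$.

PFA gives a filter meeting these $\aleph_1$ dense sets. The ordinals $\delta_M$ of its models form a club, on which $\delta_M\mapsto w_M$ is continuous. Enumerating the club, we obtain a continuous $w:\omega_1\to Z$ with $w_\alpha\notin Z_j$ for $j<\alpha$. Thus $w$ is nowhere zero, and each of its coordinates eventually vanishes at each $x\in E$.

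**Separation.** Some coordinate $u$ of $w$ is nonzero on a stationary set. By continuity and the pressing-down lemma, there are $\varepsilon'>0$, $\beta<\omega_1$, an unbounded $S\subset(\beta,\omega_1)$ and vectors $x_\gamma\in B_E$ for $\gamma\in S$ such that
$$|u_\alpha(x_\gamma)|>\varepsilon'\qquad(\beta<\alpha\le\gamma).$$
There is a club of ordinals $\alpha'>\beta$ such that $S\cap\alpha'$ is unbounded in $\alpha'$ and $u_{\alpha'}(x_\gamma)=0$ for all $\gamma\in S\cap\alpha'$. For $\alpha<\alpha'$ in this club, any $\gamma\in S\cap[\alpha,\alpha')$ shows that $\|u_\alpha-u_{\alpha'}\|>\varepsilon'$. Restrict $u$ to the club and enumerate again. ∎

*Proof of Theorem 4(a).* Let $T\in\mathscr C_{\omega_1}$ and $K=T^*B_{Y^*}$. By Lemma 5, it suffices to show that $K$ carries $\mathbb T_{\omega_1}$.

PFA implies $\mathrm{MA}_{\aleph_1}$. By Lemma 14, Lemma 15 applies to the family of all compact subsets of $K$. We may therefore assume that there is an obstruction with coordinates in $2K$. Take $E$, $\varepsilon'$ and $u:\omega_1\to2K|_E$ from Lemma 16.

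Choose successive disjoint closed intervals $I_\xi\subset\omega_1$ of order type $\omega^\xi+1$, for $\xi<\omega_1$, and put $L_\xi=u[I_\xi]$. These sets are countable and compact, and $s_{\varepsilon'}^\xi L_\xi\ne\emptyset$. Each countable subset of $E$ is annihilated by $L_\xi$ for all large $\xi$. So Lemma 15 applies to $2K|_E$ and the family $\{L_\xi\}$.

Suppose it yields an obstruction $(z_i,D_i)$. Pass to an uncountable subsequence so that, for each coordinate $k$, one of the following holds:

* $z_i^k$ does not depend on $i$;
* $z_i^k\in L_{\xi(i,k)}-L_{\xi(i,k)}$, with $\xi(i,k)$ strictly increasing in $i$.

A coordinate of the first kind vanishes on every $D_j$, since it does so for $i>j$. A coordinate of the second kind tends to zero as $i\to\omega$ through the integers, by continuity of $u$ at $\sup\bigcup_{i<\omega}I_{\xi(i,k)}$. Hence $|z_i|_\omega\to0$, contradicting $|z_i|_\omega\ge c$.

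Therefore $2K|_E$ carries $\mathbb T_{\omega_1}$, and so does $K$. ∎
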